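\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{Sakai's Conjecture and Sharp Stability\\
for Least Harmonic Majorants of $|x|^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare harmonic measure with a quadratic form of the Green operator
to study the least harmonic majorant of $|x|^p$ on open sets
$D\subset\R^d$ of prescribed volume. Its value at the origin is largest
for the centered ball if and only if $p\le d+2$. This proves Sakai's
conjecture in every dimension $d\ge2$. The proof rests on an exact
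identity involving the torsional rigidity. Its remainder gives global
stability, with sharp exponent two for $p<d+2$ and four for $p=d+2$.
Beyond the threshold, the best constant in Sakai's inequality satisfies
\[
 c(d,p)=1+\frac{d+2}{16d^2}(p-d-2)^2+o\bigl((p-d-2)^2\bigr),
 \qquad p\downarrow d+2.
\]
The coefficient comes from a quartic maximization over translations,
which also locates all almost extremal sets.
\end{abstract}

\section{Introduction and main results}

In this paper $d\ge2$, and $D\subset\R^d$ is an open set of finite
measure containing the origin. It need not be regular, bounded or
connected. Write $B_r(a)$ for an open ball, and put
\[
 B_r=B_r(0),\qquad B=B_1,\qquad \omega=|B|,\qquad
 r(D)=(|D|/\omega)^{1/d}.
\]
For $p>0$, let $H_p(D)$ be the value at $0$ of the least harmonic
majorant of $|x|^p$ on $D$. We consider
\begin{equation}\label{eq:problem}
 c(d,p)=\sup_D\frac{H_p(D)^{1/p}}{r(D)}.
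\end{equation}
If $X$ is Brownian motion with generator $\Delta$ and
$\tau=\tau_D=\inf\{t\ge0:X_t\notin D\}$, then
$H_p(D)=\E_0|X_\tau|^p$. Hence $H_p(D)^{1/p}$ is nondecreasing in $p$.
Centered balls give $c(d,p)\ge1$. We determine when $c(d,p)=1$, bound
the deficit from below in that range, and find how $c(d,p)$ leaves the
value one.

The equality $c(2,2)=1$ is the area inequality of
Alexander--Taylor--Ullman \cite{ATU}. Sakai \cite{Sakai} introduced
\eqref{eq:problem} in all dimensions. He proved that $c(d,p)$ has order
$p^{(d-1)/d}$ for $p\ge1$, and that
\[
 c(d,p)=1\qquad\text{for }p\le d+2^{1-d}.
\]
Displaced balls show that $c(d,p)>1$ for $p>d+2$, and Sakai conjectured
that $d+2$ is the true threshold. The planar case is known through
coefficient estimates for analytic functions; see Matheson--Pruss
\cite{MP}. Its exponential counterpart was studied by Chang--Marshall
\cite{CM}, Ess\'en \cite{Essen} and Andreev--Matheson \cite{AM}, and
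Frank--Ivanisvili \cite{FI} recently found the sharp constant in the
Chang--Marshall inequality. These results are two-dimensional. For
$d\ge3$ we know of no improvement of Sakai's range.

Stability estimates bound a deficit below by a power of the distance to
the extremals. The power is two in the Sobolev inequality of
Bianchi--Egnell \cite{BE} and in the Faber--Krahn and Saint-Venant
inequalities of Brasco--De~Philippis--Velichkov \cite{BDV}. Frank
\cite{Frank} found sharp fourth-order remainders at degenerate
extremals. A quartic expansion also underlies K\"onig's conjecture
\cite{Konig} on the one-dimensional stability constant, treated recently
by Peteranderl--Wei--Wu \cite{PWW}.

Theorem~\ref{thm:beyond} is motivated by the work of Guo--Liu \cite{GL} on singular
Moser--Trudinger inequalities. They compare a nonlinear functional with
the quadratic form of a weighted Green operator, align the extremals by
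an isometry, and obtain the next coefficient of a sharp constant from a
quartic problem on an eigenspace. Similar steps appear here, for a problem
in which the set is the unknown. The isometry is a translation, and
the eigenspace consists of the first spherical harmonics. Their
comparison is perturbative, whereas ours is the exact identity of
Lemma~\ref{lem:identity}. No theorem of \cite{GL} is needed.

Let $G_D$ be the Green function of $-\Delta$, extended by zero outside
$D\times D$. We write $G_Dg=\int G_D(\cdot,y)g(y)\,dy$ and define the
torsion function and the torsional rigidity by
\[
 u_D=G_D1,\qquad T(D)=\iint G_D(x,y)\,dx\,dy,\qquad
 T_0=T(B)=\frac{\omega}{d(d+2)}.
\]

\begin{theorem}\label{thm:main}
Every open set $D\ni0$ of finite measure satisfies
\begin{equation}\label{eq:main}
 H_{d+2}(D)\le\frac{T(D)}{T_0}\le r(D)^{d+2}.
\end{equation}
Moreover, $c(d,p)=1$ if and only if $p\le d+2$. In this range,
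$H_p(D)=r(D)^p$ holds exactly when $D$ is the ball $B_{r(D)}$ with a
relatively closed polar set removed.
\end{theorem}

For $|D|=\omega$, define the Fraenkel asymmetry and its centered version
by
\[
 A(D)=\min_{a\in\R^d}\frac{|D\triangle B_1(a)|}{\omega},\qquad
 A_0(D)=\frac{|D\triangle B|}{\omega}.
\]

\begin{theorem}\label{thm:stability}
There is $\kappa_d>0$ such that, for $|D|=\omega$ and $0<p\le d+2$,
\begin{equation}\label{eq:stability}
 1-H_p(D)^{1/p}\ge
 \kappa_d\bigl(A(D)^2+(d+2-p)A_0(D)^2+A_0(D)^4\bigr).
\end{equation}
The exponent two of $A(D)$ is sharp for every such $p$. The sharp
exponent of $A_0(D)$ is two for $p<d+2$ and four for $p=d+2$.
\end{theorem}

The last theorem describes the problem just above the threshold.

\begin{theorem}\label{thm:beyond}
As $\eta=p-d-2\downarrow0$,
\begin{equation}\label{eq:beyond}
 c(d,p)=1+\frac{d+2}{16d^2}\,\eta^2+o(\eta^2).
\end{equation}
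Suppose that $|D_p|=\omega$ and $H_p(D_p)^{1/p}=c(d,p)-o(\eta^2)$, and
let $B_1(a_p)$ realize $A(D_p)$. Then
\begin{equation}\label{eq:selection}
 A(D_p)=o(\eta),\qquad |a_p|^2=\frac{d+2}{4d}\,\eta+o(\eta).
\end{equation}
\end{theorem}

We do not determine $c(d,p)$ at any fixed $p>d+2$, and the constant
$\kappa_d$ is not explicit.

A formal computation, not used in the proofs, explains why $T$ is the
right quadratic form. Perturb the unit sphere by $tY$, where $Y$ is a
spherical harmonic of degree $\ell\ge1$ and mean square one. The
quotient in \eqref{eq:problem} becomes
$1-\bigl(\ell-\frac{p-d}2\bigr)t^2+o(t^2)$. At $p=d+2$ the coefficient
is $\ell-1$, exactly as for $(T(D)/T_0)^{1/(d+2)}/r(D)$, and it vanishes
on translations. For simply connected planar domains, the first
inequality in \eqref{eq:main} can also be read from the series for $T$
in P\'olya--Szeg\H{o} \cite{PS}.

Section~\ref{sec:green} establishes the identity and proves
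Theorem~\ref{thm:main}. Section~\ref{sec:stability} estimates its
remainder and proves Theorem~\ref{thm:stability}.
Section~\ref{sec:beyond} perturbs the weight in the identity to prove
Theorem~\ref{thm:beyond}. The letters $c,C$ denote positive constants
depending only on $d$, unless a subscript indicates otherwise.

\section{Green function estimates and uniqueness of maximizers}
\label{sec:green}

\subsection{Green function and torsion estimates}

We use two published inequalities. Let $g^*$ denote the symmetric
decreasing rearrangement of $g$. Talenti's theorem \cite{Talenti},
extended to unbounded sets by exhaustion, states that
\begin{equation}\label{eq:talenti}
 (G_Dg)^*\le G_{B_{r(D)}}\bigl((g\one_D)^*\bigr)
 \qquad\text{for bounded }g\ge0.
\end{equation}
In particular, $u_D\le r(D)^2/(2d)$, and the Saint-Venant inequality
$T(D)\le T_0r(D)^{d+2}$ holds. Its quantitative form \cite{BDV} states
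that every open set with $|D|=\omega$ satisfies
\begin{equation}\label{eq:bdv}
 A(D)^2\le C\bigl(1-T(D)/T_0\bigr).
\end{equation}

For standard facts on killed Brownian motion we refer to \cite{CZ}. The
kernel $G_D$ is symmetric and increases with $D$. The function
$u_D(x)=\E_x\tau$ is the weak solution of $-\Delta u=1$ in $H_0^1(D)$.
The bound on $u_D$ and the Markov property give
$\E_x\tau^n\le n!\,(r(D)^2/2d)^n$. The Burkholder--Davis--Gundy
inequality then yields
\begin{equation}\label{eq:moments}
 \E_0\sup_{t\le\tau}|X_t|^s\le C_s\,r(D)^s,\qquad 0<s<\infty.
\end{equation}
By exhaustion, this justifies $H_p(D)=\E_0|X_\tau|^p$. It also justifies
Dynkin's formula
\begin{equation}\label{eq:dynkin}
 \E_xF(X_\tau)=F(x)+G_D(\Delta F)(x),\qquad x\in\R^d,
\end{equation}
for $F\in C^{1,1}_{\mathrm{loc}}$ whose derivatives up to order two grow
at most polynomially. For $x\notin D$ we have $\tau=0$, and the formula
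is trivial.

Let $\varphi$ be one of the radial weights
\[
 |x|^\theta\quad(-\tfrac12\le\theta\le0),\qquad
 \min\{|x|,2\}^\theta\quad(0\le\theta\le\tfrac12).
\]
Put $m(r)=\int_{B_r}\varphi$ and
\[
 \Phi(r)=\int_0^r\frac{m(t)^2}{d\omega t^{d-1}}\,dt,\qquad
 k_\varphi(s,r)=\one_{\{s<r\}}
       \int_s^r\frac{m(r)-m(t)}{d\omega t^{d-1}}\,dt.
\]
Then $\Delta[\Phi(|x|)]=2\varphi(x)m(|x|)$. Where $\varphi=|x|^\theta$,
we have $\Phi(r)=\Phi(1)r^{d+2+2\theta}$. Define
\begin{align*}
 T_\varphi(D)&=\iint G_D(x,y)\varphi(x)\varphi(y)\,dx\,dy,\\
 R_\varphi(D)&=2\int_D\varphi(y)\,
            \E_yk_\varphi(|X_\tau|,|y|)\,dy\ \ge0.
\end{align*}
We omit the subscript when $\varphi=1$. In that case $\Phi(1)=T_0$, and
$r^d-t^d\ge dt^{d-1}(r-t)$ gives
\begin{equation}\label{eq:k}
 2k(s,r)\ge(r-s)_+^2.
\end{equation}

The idea of the next lemma is to order the two variables of the Green
function by their distance from the origin. On the ball $\{|x|<|y|\}$,
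the function $G_D(\cdot,y)$ has no pole and is therefore subharmonic.

\begin{lemma}\label{lem:identity}
For $y\in D\setminus\{0\}$,
\begin{equation}\label{eq:pointwise}
 \int_{|x|<|y|}\varphi(x)G_D(x,y)\,dx
 =m(|y|)G_D(0,y)+\E_yk_\varphi(|X_\tau|,|y|).
\end{equation}
Consequently,
\begin{equation}\label{eq:identity}
 T_\varphi(D)=\E_0\Phi(|X_\tau|)+R_\varphi(D),
 \qquad T_\varphi(B)=\Phi(1).
\end{equation}
\end{lemma}
\begin{proof}
Set $r=|y|$ and choose $0<s<r$ with $\overline{B_s}\subset D$. The
function
\[
 g=\varphi\one_{\{s<|x|<r\}}-\frac{m(r)-m(s)}{|B_s|}\one_{B_s}
\]
is bounded and radial, and its integral is zero. Hence there is a radial
$K\in C^{1,1}$ with $\Delta K=g$ and $K=0$ outside $B_r$. Integrating
the radial equation gives $K(x)=k_\varphi(|x|,r)$ for $|x|\ge s$. Since
$K(y)=0$ and $|X_\tau|\ge s$, formula \eqref{eq:dynkin} yields
\[
 \E_yk_\varphi(|X_\tau|,r)=\int G_D(x,y)g(x)\,dx.
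\]
The function $G_D(\cdot,y)$ is harmonic near $\overline{B_s}$. Its
average over $B_s$ is therefore $G_D(0,y)$, and its integral against
$\varphi\one_{B_s}$ is $m(s)G_D(0,y)$. This proves \eqref{eq:pointwise}.

Multiply \eqref{eq:pointwise} by $2\varphi(y)$ and integrate over $D$.
By symmetry of $G_D$, the left side becomes $T_\varphi(D)$. The first
term on the right becomes $G_D(2\varphi m)(0)$, which equals
$\E_0\Phi(|X_\tau|)$ by \eqref{eq:dynkin}. Finally, $R_\varphi(B)=0$
because $|X_\tau|=1>|y|$ in that case.
\end{proof}

\begin{lemma}\label{lem:balls}
For $|a|<1$,
\begin{equation}\label{eq:ball-critical}
 H_{d+2}(B_1(a))=1-|a|^4,\qquad R(B_1(a))=T_0|a|^4.
\end{equation}
Uniformly for $|a|\le1/2$ and $0<p\le d+3$, with $\eta=p-d-2$,
\begin{equation}\label{eq:ball}
 H_p(B_1(a))=1-|a|^4+\frac{\eta p}{2d}|a|^2+O(|\eta||a|^4).
\end{equation}
\end{lemma}
\begin{proof}
Let $M_s(a)$ be the mean of $|a+\zeta|^s$ over the unit sphere. The
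Poisson formula gives $H_p(B_1(a))=(1-|a|^2)M_{p-d}(a)$. Since
$M_2(a)=1+|a|^2$, we obtain the first formula, and \eqref{eq:identity}
gives the second. The function $M_s(a)$ is smooth in $(s,a)$ and even
in $a$, so
\[
 M_s(a)=1+\frac{s(s+d-2)}{2d}|a|^2+O(|s-2||a|^4).
\]
The factor $|s-2|$ appears because the remainder vanishes identically at
$s=2$. For $s=2+\eta$ we have $s(s+d-2)=2d+\eta p$, and \eqref{eq:ball}
follows.
\end{proof}

\subsection{The threshold exponent and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\varphi=1$, identity \eqref{eq:identity} reads
\begin{equation}\label{eq:exact}
 T_0H_{d+2}(D)=T(D)-R(D).
\end{equation}
Together with the Saint-Venant inequality, this proves \eqref{eq:main}.
Monotonicity in $p$ gives $c(d,p)=1$ for $p\le d+2$. For
$d+2<p\le d+3$, formula \eqref{eq:ball} with small $a\ne0$ gives
$c(d,p)>1$, and monotonicity covers larger $p$.

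Suppose that $r(D)=1$ and $H_p(D)=1$ for some $p\le d+2$. Then
$H_{d+2}(D)=1$ and $T(D)=T_0$. By \eqref{eq:bdv}, the set $D$ agrees
almost everywhere with a ball $B_1(a)$. Being open, it is contained in
that ball. The kernels $G_D\le G_{B_1(a)}$ have equal integrals, so the
two exit times agree almost surely from almost every starting point.
Thus $B_1(a)\setminus D$ is polar, and \eqref{eq:ball-critical} forces
$a=0$. Conversely, removing a polar set changes neither the volume nor
the exit distribution.
\end{proof}

\section{Global stability and the fourth-order remainder}
\label{sec:stability}

From now on $|D|=\omega$, and $B'=B_1(a)$ realizes $A(D)$. Set
\[
 \eps=\Bigl(1-\frac{T(D)}{T_0}\Bigr)^{1/2},\qquad
 \sigma=\frac{|a|}{1+|a|}.
\]
By \eqref{eq:bdv} and \eqref{eq:exact},
\begin{equation}\label{eq:split}
 1-H_{d+2}(D)=\eps^2+\frac{R(D)}{T_0},\qquad
 A(D)\le C\eps,\qquad A_0(D)\le C(\eps+\sigma).
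\end{equation}
Thus $\eps$ controls the shape of $D$, and we must show that $R(D)$
controls its position.

We first compare $D$ with $B'$ through their union. Related $L^1$ bounds
for torsion functions are used by Bucur--Lamboley--Nahon--Prunier
\cite{BLNP}. Put $q=2d/(d-1)$ and
\[
 U=D\cup B',\qquad w_1=u_U-u_D,\qquad w_2=u_U-u_{B'},\qquad w=w_1+w_2.
\]

\begin{lemma}\label{lem:compare}
The functions $w_1,w_2$ are nonnegative, and
\begin{equation}\label{eq:compare}
 \int|G_D-G_{B'}|(x,z)\,dx\le w(z),\qquad
 \norm{w}_1+\norm{w}_2^2+\norm{w}_q^2\le C\eps.
\end{equation}
For $0\le t\le1$,
\begin{equation}\label{eq:layer}
 \int_{|x-a|>1-t}w\,dx\le C\bigl(t\eps+\eps^{1+1/(2d)}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The kernel $G_U$ dominates both $G_D$ and $G_{B'}$. This gives
nonnegativity and the first inequality. Since $|U\setminus B'|\le C\eps$,
the Saint-Venant inequality gives $T(U)\le T_0+C\eps$. The weak
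equations imply
\[
 \norm{\nabla w_1}_2^2=\int w_1=T(U)-T(D),\qquad
 \norm{\nabla w_2}_2^2=\int w_2=T(U)-T_0.
\]
Both quantities are at most $C\eps$. Sobolev's inequality in $H_0^1(U)$,
where $|U|\le2\omega$, completes the proof of \eqref{eq:compare}.

Integrating \eqref{eq:dynkin} over $D$, with a test function $F\ge0$,
shows that $-\Delta u_D\le1$ in the sense of distributions on $\R^d$.
Hence $w$ is superharmonic in $B'$, and its spherical means about $a$
are nonincreasing. The shell $\{1-t<|x-a|<1\}$ therefore contributes at
most $Ct\norm{w}_1$. Outside $B'$, H\"older's inequality gives
\[
 \int_{U\setminus B'}w\le\norm{w}_q\,|U\setminus B'|^{1-1/q}
 \le C\eps^{1+1/(2d)}.\qedhere
\]
\end{proof}

Next we isolate the part of $R(D)$ that detects the translation. Fix a
nondecreasing $f\in C^{1,1}(\R)$ with $0\le f(t)\le t_+^2$, such that
$f(t)=t_+^2$ for $t\le2$ and $f(t)=6$ for $t\ge3$. For $a\ne0$, define
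\begin{gather*}
 Y=\{y\in B':|y|>1-|a|\},\qquad
 F_y(x)=f\Bigl(\frac{|y|^2-|x|^2}{2|a|}\Bigr),\\
 I=\frac{\sigma^2}{T_0}\int_Y\E_yF_y(X_{\tau_D})\,dy.
\end{gather*}
Set $I=0$ when $a=0$. Since $|y|\le1+|a|$ on $Y$, estimate \eqref{eq:k}
gives
\begin{equation}\label{eq:F}
 \sigma^2F_y(x)\le(|y|-|x|)_+^2\le2k(|x|,|y|),\qquad y\in Y.
\end{equation}
Points $y\notin D$ contribute $F_y(y)=0$ to $I$. Thus $I\le R(D)/T_0$.

\begin{proposition}\label{prop:quartic}
Along any sequence of sets with $a\to0$ and $\eps=O(|a|^2)$,
\begin{equation}\label{eq:quartic-sharp}
 I\ge(1-o(1))|a|^4.
\end{equation}
Moreover, every set with $|D|=\omega$ satisfies
\begin{equation}\label{eq:quartic}
 \sigma^4\le C(\eps^2+I).
\end{equation}
\end{proposition}
\begin{proof}
We may assume $a\ne0$. Write $\tau'=\tau_{B'}$ and
\[
 v_y(x)=\E_xF_y(X_{\tau_D}),\qquad v_y'(x)=\E_xF_y(X_{\tau'}),\qquad
 I'=\frac{\sigma^2}{T_0}\int_Yv_y'(y)\,dy.
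\]

We first evaluate $I'$. Put $\nu=a/|a|$. For $y=a+y_0\in B'$ and
$\xi=a+\zeta\in\partial B'$,
\begin{equation}\label{eq:geometry}
 \frac{|y|^2-|\xi|^2}{2|a|}
 =\frac{|y_0|^2-1}{2|a|}+\nu\cdot(y_0-\zeta)\le|y-\xi|\le2.
\end{equation}
If $|\xi|<|y|$, then $y\in Y$ and both radii lie in $[1-|a|,1+|a|]$.
Hence, as $a\to0$, we have
$\sigma^2F_y(\xi)=(1+O(|a|))\,2k(|\xi|,|y|)$ uniformly. By
\eqref{eq:ball-critical},
\begin{equation}\label{eq:Iprime}
 I'=(1+O(|a|))|a|^4.
\end{equation}
For arbitrary $a$, consider the points with $\nu\cdot y_0\ge1/2$,
$|y_0|^2\ge1-\sigma/2$ and $\nu\cdot\zeta\le0$. There $y\in Y$ and
$F_y(\xi)\ge1/16$. The Poisson kernel is at least $2^{-d}(1-|y_0|^2)$
with respect to normalized surface measure. Integration gives
$I'\ge c\sigma^4$.

We now compare $v_y$ with $v_y'$. For $y\in Y$ we have
$|\Delta F_y|\le C\sigma^{-2}$. If $|a|\le1/18$, then both $Y$ and the
support of $\Delta F_y$ lie in
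\[
 L=\{x:|x-a|\ge1-9|a|\}.
\]
For larger $|a|$, take $L=\R^d$. By \eqref{eq:dynkin} and
\eqref{eq:compare}, for all $y\in Y$ and $x\in\R^d$,
\begin{equation}\label{eq:W}
 \begin{gathered}
 |v_y(x)-v_y'(x)|\le W(x):=C\sigma^{-2}\int_L|G_D-G_{B'}|(x,z)\,dz,\\
 \norm{W}_1\le C\sigma^{-2}\int_Lw.
 \end{gathered}
\end{equation}
Taking $x=y$ and integrating over $Y$, we obtain
\begin{equation}\label{eq:crude}
 I\ge I'-C\eps\ge c\sigma^4-C\eps.
\end{equation}

Suppose next that $a\to0$ and $\eps=O(|a|^2)$. The error in
\eqref{eq:crude} is then too large, and we first let the Brownian motion
run for an exponential time. By \eqref{eq:layer} and \eqref{eq:W},
\begin{equation}\label{eq:small}
 \int_Lw=o(|a|^2),\qquad \norm{W}_1=o(1).
\end{equation}
Fix $M>0$, and let $G_D^M$ be the Dirichlet resolvent $(M-\Delta)^{-1}$
on $D$. The Markov property gives
\[
 v_y(y)=\E_y\bigl[e^{-M\tau_D}F_y(X_{\tau_D})\bigr]+M(G_D^Mv_y)(y),
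\]
and the same identity holds on $B'$. Dirichlet heat kernels increase
with the set, so
\[
 G_D^M\ge G_U^M-(G_U-G_D)\ge G_{B'}^M-(G_U-G_D).
\]
Using $0\le v_y\le6$ and \eqref{eq:W}, we find
\begin{align*}
 v_y(y)&\ge M(G_{B'}^Mv_y')(y)-M(G_{B'}W)(y)-6Mw_1(y)\\
 &=v_y'(y)-\E_y\bigl[e^{-M\tau'}F_y(X_{\tau'})\bigr]
      -M(G_{B'}W)(y)-6Mw_1(y).
\end{align*}

We integrate the three error terms over $Y$. This set lies in the shell
of width $2|a|$ along $\partial B'$. Solving the radial equation for
that shell gives $G_{B'}\one_Y\le2|a|^2$. By symmetry and
\eqref{eq:small}, the last two terms contribute $o(|a|^2)$. For the
remaining one, \eqref{eq:geometry} and It\^o's formula give
\[
 \E_y\bigl[e^{-M\tau'}F_y(X_{\tau'})\bigr]
 \le\E_y\bigl[e^{-M\tau'}|X_{\tau'}-y|^2\bigr]
 \le2d\,\E_y\int_0^{\tau'}e^{-Mt}\,dt.
\]
Let $s\le2|a|$ be the distance from $y$ to $\partial B'$. Replacing $B'$
by a supporting half-space bounds the last expectation by
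$(1-e^{-s\sqrt M})/M\le s/\sqrt M$. Since $|Y|\le C|a|$, we conclude
that
\[
 I\ge I'-CM^{-1/2}|a|^4-o(|a|^4).
\]
Use \eqref{eq:Iprime} and then let $M\to\infty$. This proves
\eqref{eq:quartic-sharp}.

If \eqref{eq:quartic} failed, some sequence would satisfy
$(\eps^2+I)/\sigma^4\to0$, and hence $\eps=o(\sigma^2)$. After passing
to a subsequence, either $a\to0$ or $\sigma$ is bounded away from zero.
The first case contradicts \eqref{eq:quartic-sharp}, and the second
contradicts \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\delta_p=1-H_p(D)^{1/p}$. By monotonicity in $p$,
\eqref{eq:split} and \eqref{eq:quartic},
\begin{equation}\label{eq:endpoint}
 \delta_p\ge\delta_{d+2}\ge\frac{\eps^2+I}{d+2}\ge c(\eps^2+\sigma^4).
\end{equation}
In view of \eqref{eq:split}, it remains to prove
$(d+2-p)\sigma^2\le C\delta_p$. By monotonicity we may assume
$d+1\le p<d+2$.

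Set $\beta=(d+2-p)/2$ and
\[
 \varphi(x)=|x|^{-\beta}=\int_0^\infty\one_{B_s}(x)\,d\mu(s),\qquad
 d\mu=\beta s^{-\beta-1}\,ds.
\]
The number $\Phi(1)=T_\varphi(B)$ is bounded uniformly in
$\beta\le1/2$. Thus \eqref{eq:identity} gives
\[
 C\delta_p\ge T_\varphi(B)-T_\varphi(D)
 =\iint\Lambda(s,t)\,d\mu(s)\,d\mu(t),
\]
where $\Lambda(s,t)=\iint_{B_s\times B_t}(G_B-G_D)$. By
\eqref{eq:talenti} we have $\Lambda\ge0$, and for $t\ge1$,
\[
 \Lambda(s,t)\ge\int_{B_s}(u_B-u_D)\ge\int_{B_s}(u_D^*-u_D)\ge0.
\]
Keep only $t\ge1$ and $s<2$. Since $\mu([1,\infty))=1$ and
$d\mu\ge c\beta s\,ds$ on $(0,2)$, we obtain
\[
 C\delta_p\ge\beta\int g\,(u_D^*-u_D),\qquad g(x)=(4-|x|^2)_+.
\]

Let $V$ be a superlevel set of $u_D$, and write $V^*=B_r$ with $r\le1$.
For $0<\lambda\le3$, the set $\{|g-(4-r^2)|<\lambda\}$ has measure at
most $C\lambda$. Therefore
\[
 \int_{V^*}g-\int_Vg=\int_{V\triangle V^*}|g-(4-r^2)|
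 \ge c\,|V\triangle V^*|^2.
\]
Integrate over the levels, which lie in $(0,1/(2d))$. The
Cauchy--Schwarz inequality gives
$C\delta_p\ge\beta\norm{u_D-u_D^*}_1^2$.

We have $\norm{u_B-u_D^*}_1=T_0\eps^2$ and
$\norm{u_D-u_{B'}}_1\le C\eps$. Also
$\norm{u_{B'}-u_B}_1\ge T_0\sigma/2$. For $|a|\le1$, this follows from
$\int x\,(u_{B'}-u_B)\,dx=T_0a$. For $|a|>1$, at least half of the mass
of $u_{B'}$ lies outside $B$. Hence
$\sigma\le C(\norm{u_D-u_D^*}_1+\eps)$. Together with
\eqref{eq:endpoint}, this gives $\beta\sigma^2\le C\delta_p$ and proves
\eqref{eq:stability}.

For $D=B_1(a)$ with $a$ small, $A_0(D)$ is comparable to $|a|$. Thus
\eqref{eq:ball} shows that the exponents of $A_0$ are sharp. For the
centered ellipsoid with semiaxes
$(b_1,\dots,b_d)=(1+t,(1+t)^{-1},1,\dots,1)$, the asymmetry $A(D)$ is
comparable to $t$, while
\[
 H_2(D)=2d\,u_D(0)=\frac{d}{\sum_ib_i^{-2}}=1-O(t^2).
\]
Since $|X_\tau|=1+O(t)$, we have $H_p(D)^{1/p}=H_2(D)^{1/2}+O(t^2)$.
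The exponent of $A$ is therefore sharp.
\end{proof}

\section{Supercritical exponents and the sharp asymptotic constant}
\label{sec:beyond}

In this section $p=d+2+\eta$ with $0<\eta\le1$, and
$\varphi(x)=\min\{|x|,2\}^{\eta/2}$. We keep the notation of
Section~\ref{sec:stability}. The following lemma shows that the change
of weight does not interact, to leading order, with the deviation of $D$
from $B'$.

\begin{lemma}\label{lem:perturb}
Along any sequence with $\eta\to0$, $\eps\to0$ and $a\to0$,
\begin{gather}
 T_\varphi(D)=T_\varphi(B')-T_0\eps^2+o(\eta\eps)+o(\eta^2),
 \label{eq:perturb}\\
 H_p(D)\le\frac{\E_0\Phi(|X_\tau|)}{\Phi(1)}+o(\eta\eps).
 \label{eq:tail}
\end{gather}
\end{lemma}
\begin{proof}
If $\eps=0$, then $w=0$ almost everywhere and $D$ is $B'$ up to a polar
set, so the errors vanish. Assume $\eps>0$. Put $\psi=\varphi-1$, so
that $|\psi(x)|\le C\eta(1+\log_+(1/|x|))$. Then
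\begin{align*}
 T_\varphi(D)-T_\varphi(B')
 &=-T_0\eps^2+2\int(u_D-u_{B'})\psi\\
 &\quad+\iint(G_D-G_{B'})(x,y)\psi(x)\psi(y)\,dx\,dy.
\end{align*}
By \eqref{eq:compare} and $2|\psi(x)\psi(y)|\le\psi(x)^2+\psi(y)^2$, the
last term has modulus at most
\[
 \int w\psi^2\le C\eta^2(\norm{w}_1+\norm{w}_2)=o(\eta^2).
\]

For the middle term, fix $\varrho\in(1/2,1)$ and assume
$|a|\le(1-\varrho)/2$. Set
\[
 Z=B_\varrho,\qquad \widetilde D=D\cup Z\subset U,\qquad
 w_3=u_{\widetilde D}-u_D,\qquad h=u_{\widetilde D}-u_{B'}.
\]
Then $u_D-u_{B'}=h-w_3$, with $0\le w_3\le w$ and $|h|\le w$. On
$Z\setminus D$ we have $w_1=u_U\ge u_{B'}\ge c(1-\varrho)$. Thus
\eqref{eq:compare} gives $|Z\setminus D|\le C_\varrho\eps^{q/2}$. The
Saint-Venant inequality for $\widetilde D$ now yields
\[
 \int w_3=T(\widetilde D)-T(D)\le C(\eps^2+|Z\setminus D|)
 \le C_\varrho\eps^{1+1/d}.
\]
Split the integral of $w_3|\psi|$ at $|x|=\eps^2$, and use the
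Cauchy--Schwarz inequality on the inner ball. This gives
\[
 \int w_3|\psi|\le C\eta|\log\eps|
   \bigl(\norm{w_3}_1+\eps^d\norm{w}_2\bigr)=o(\eta\eps).
\]

The function $h$ is harmonic in $Z$, and $\psi$ is radial. By the mean
value property, $\int_Zh\psi=|Z|^{-1}\int_Z\psi\int_Zh$. Moreover,
$\int h=\int w_3-T_0\eps^2=o(\eps)$. By \eqref{eq:layer},
\[
 \Bigl|\int h\psi\Bigr|
 \le C\eta\Bigl(\Bigl|\int h\Bigr|+\int_{\R^d\setminus Z}w\Bigr)
 \le C(1-\varrho)\eta\eps+o(\eta\eps).
\]
Since $\varrho<1$ is arbitrary, \eqref{eq:perturb} follows.

We have $\Phi(r)/\Phi(1)=r^p$ for $r\le2$. For $r>2$, the bound
$\varphi(x)\ge(2/r)^{\eta/2}|x|^{\eta/2}$ on $B_r$ gives
$\Phi(r)/\Phi(1)\ge(2/r)^\eta r^p$. Hence
\[
 r^p\le\frac{\Phi(r)}{\Phi(1)}+\eta\,r^{d+4}\one_{\{r>2\}}.
\]
Apply \eqref{eq:dynkin} to a smooth nonnegative function that vanishes
on $B_{3/2}$ and equals one outside $B_2$. Formula \eqref{eq:pointwise}
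with weight one gives $\omega|y|^dG_D(0,y)\le u_D(y)$. Also $u_D\le w$
outside $B'$. Therefore, by \eqref{eq:layer} with $t=0$,
\[
 \mathbb P_0(|X_\tau|>2)\le C\int_{|y|>3/2}G_D(0,y)\,dy
 \le C\int_{\R^d\setminus B'}w\le C\eps^{1+1/(2d)}.
\]
H\"older's inequality and \eqref{eq:moments}, with a sufficiently high
moment, give
\[
 \E_0\bigl[|X_\tau|^{d+4}\one_{\{|X_\tau|>2\}}\bigr]
 \le C\eps^{1+1/(4d)}.
\]
This proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Put $b=(d+2)/(2d)$. Choosing $|a|^2=b\eta/2$ in \eqref{eq:ball} gives
\begin{equation}\label{eq:lower}
 c(d,p)^p\ge1+\frac{b^2}4\eta^2+O(\eta^3).
\end{equation}

For the upper bound, take any sequence with $\eta\to0$, $|D|=\omega$ and
$H_p(D)\ge1$. H\"older's inequality and \eqref{eq:moments} give
\[
 1\le H_{d+2}(D)^{1-\eta}H_{d+3}(D)^\eta\le C^\eta H_{d+2}(D)^{1-\eta}.
\]
Thus $H_{d+2}(D)\to1$. By \eqref{eq:endpoint}, $\eps\to0$ and $a\to0$,
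so Lemma~\ref{lem:perturb} applies. Note also that $\Phi(1)\to T_0$.

Only radii in $[1-|a|,1+|a|]$ enter $R_\varphi(B')$, and there
$\varphi=1+O(\eta)$. Hence
$R_\varphi(B')/\Phi(1)=(1+O(\eta))|a|^4$ by \eqref{eq:ball-critical}.
Combining \eqref{eq:identity} for $B'$ with \eqref{eq:ball}, we get
\[
 \frac{T_\varphi(B')}{\Phi(1)}=1+(b+o(1))\,\eta|a|^2.
\]

Next, $\varphi\ge2^{-\eta/2}$ outside $B_{1/2}$. For small $a\ne0$ and
$y\in Y$, the function $F_y$ is constant on $\overline{B_{1/2}}$. By
\eqref{eq:F},
\[
 2\varphi(y)k_\varphi(|x|,|y|)
 \ge2^{1-\eta}k\bigl(\max\{|x|,\tfrac12\},|y|\bigr)
 \ge2^{-\eta}\sigma^2F_y(x).
\]
It follows that $R_\varphi(D)/\Phi(1)\ge(1-o(1))I$.

Insert these estimates and \eqref{eq:perturb} into \eqref{eq:identity},
and use \eqref{eq:tail}. Since $2\eta\eps\le\eta^2+\eps^2$, we obtain
\begin{equation}\label{eq:reduced}
 H_p(D)-1\le-(1-o(1))(\eps^2+I)+(b+o(1))\,\eta|a|^2+o(\eta^2).
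\end{equation}
The left side is nonnegative, and $|a|^2\le C(\eps^2+I)^{1/2}$ by
\eqref{eq:quartic}. Hence $\eps+|a|^2=O(\eta)$.

Pass to a subsequence along which $\eps/\eta\to s$ and
$|a|^2/\eta\to t$. If $t>0$, then $\eps=O(|a|^2)$, and
\eqref{eq:quartic-sharp} gives $\liminf I/\eta^2\ge t^2$. This bound is
trivial when $t=0$. Thus \eqref{eq:reduced} yields
\[
 \limsup\frac{H_p(D)-1}{\eta^2}\le-s^2-t^2+bt
 =\frac{b^2}4-s^2-\Bigl(t-\frac b2\Bigr)^2.
\]
Together with \eqref{eq:lower}, this shows that
$c(d,p)^p=1+b^2\eta^2/4+o(\eta^2)$. Taking the $p$th root proves
\eqref{eq:beyond}. For the sets $D_p$ in the theorem, every
subsequential limit must have $s=0$ and $t=b/2$. Since
$A(D_p)\le C\eps$, this proves \eqref{eq:selection}.
\end{proof}

\section*{Statements and Declarations}

\textbf{Data availability.} The paper uses no data and no numerical
computation.

\medskip
\textbf{Use of AI tools.} The results and the text were produced by an
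AI system and have not been refereed.

\end{document}
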